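# A short proof of the Doplicher–Pinzari–Zuccante simplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doplicher, Pinzari and Zuccante proved that X-simplicity of the coefficient algebra and fullness of a Connes spectrum, together with a side condition, imply that the C\*-algebras of a Hilbert bimodule X are simple. We prove both parts of their theorem at once, in about a page, directly from the definition of the Connes spectrum. The method is to intersect the rotations of an ideal over an arc and then shrink the arc to a point. The main tool is the fact that an injective \*-homomorphism of C\*-algebras is isometric.

## 1. The theorem

Ideals are closed and two-sided, and a product of subspaces means the closed linear span of the products.

Let $A$ be a C\*-algebra, and let $X$ be a right Hilbert $A$-module with an injective \*-homomorphism $\phi:A\to\mathcal L(X)$. Write $X^r$ for the $r$-th tensor power of $X$.

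The inductive limits of the spaces $\mathcal L(X^r,X^s)$ along the isometries $T\mapsto T\otimes1$ form a $\mathbb Z$-graded \*-algebra. The algebra $\mathcal O=\mathcal O_{X_A}$ of [DPZ] is its completion in the C\*-norm for which the circle action defined by the grading is isometric. One identifies $a\in A$ with $\phi(a)$, and $x\in X^r$ with the map $y\mapsto x\otimes y$.

We use only the following features of this construction.

- **(P1)** $\mathcal O$ is a unital C\*-algebra, densely spanned by isometric copies of the spaces $\mathcal L(X^r,X^s)$ with $r,s\ge1$. Moreover $\mathcal L(X^r)\subset\mathcal L(X^{r+1})$.
- **(P2)** $A$ and the $X^r$ lie isometrically in $\mathcal O$, with module actions and tensor products given by multiplication. For $x,y\in X^r$ and $T\in\mathcal L(X^r)$ we have $x^*Ty=\langle x,Ty\rangle\in A$.
- **(P3)** There is a pointwise norm-continuous, $2\pi$-periodic automorphism group $(\alpha_t)_{t\in\mathbb R}$, the *gauge action*, which multiplies $\mathcal L(X^r,X^s)$ by $e^{i(s-r)t}$. It fixes $A$ and multiplies $X$ by $e^{it}$.

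Pimsner's algebra $C^*(X)$ is the C\*-subalgebra generated by $X$ (see also Remark 4). It is gauge-invariant. It contains $A$ when $X$ is *full*, that is, when $X^*X=A$.

For an ideal $J$ of $A$, define the ideal
$$J_X=\{a\in A: X^*aX\subset J\}.$$
Call $J$ *$X$-invariant* if $J\subset J_X$, and *$X$-invariant and saturated* if $J=J_X$. The algebra $A$ is *$X$-simple* if $J=J_X$ holds only for $J=0$ and $J=A$.

For a gauge-invariant C\*-subalgebra $B\subset\mathcal O$, let $\Gamma(B)\subset\mathbb T$ be the Connes spectrum of the dual action of $\mathbb Z$ on $B\rtimes_\alpha\mathbb T$. Its definition is recalled in §3.1. In [DPZ], the sets $\Gamma(C^*(X))$ and $\Gamma(\mathcal O)$ are written $\Gamma(X)$ and $\hat\Gamma(X)$.

Consider the two conditions

- **(i)** $A\subset XX^*$;
- **(ii)** for some $s\ge1$, $X^s$ contains an isometry commuting with $A$, that is, an element $S$ with $S^*S=1$ and $aS=Sa$ for all $a\in A$.

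**Theorem** ([DPZ, Theorem 4.7]). *Suppose that $A$ is $X$-simple.*

*(a) If $X$ is full, (i) or (ii) holds, and $\Gamma(C^*(X))=\mathbb T$, then $C^*(X)$ is simple.*

*(b) If (ii) holds and $\Gamma(\mathcal O)=\mathbb T$, then $\mathcal O$ is simple.*

Finite projective modules satisfy (i), so (a) contains the simplicity criterion announced in the abstract of [DPZ].

## 2. Earlier proofs and what is new

**The original proof** has three stages.

1. It classifies gauge-invariant ideals, using a separate argument with strict closures for $\mathcal O$ [DPZ, 4.3–4.5].
2. It quotes the Olesen–Pedersen formula
$$\Gamma(B)=\{e^{it}: K\cap\alpha_t(K)\ne0\text{ for every nonzero ideal }K\text{ of }B\}\tag{1}$$
(see [OP1] and [Ped, 8.11.7]), and obtains primeness by adapting the proof of [Ped, 8.11.10].
3. It passes from primeness and the absence of invariant ideals to simplicity by [Ped, 8.11.11].

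**The shortest later route that I know** combines two general theorems.

- The gauge-invariant uniqueness theorem shows that nonzero gauge-invariant ideals meet $A$. See [FMR], Kakariadis's short proof by induction over the cores [Kak], and Kwaśniewski's version covering $\mathcal O$ [Kw]. Katsura's classification of gauge-invariant ideals [Kat] can also be used for $C^*(X)$.
- Olesen and Pedersen proved that an action of a discrete abelian group has full Connes spectrum exactly when every nonzero ideal of the crossed product meets the coefficient algebra [OP2, Theorem 2.5]. Kwaśniewski and Meyer extended this to Fell bundles, and hence to graded algebras such as ours [KM].

There are also simplicity criteria in terms of non-periodicity of $X$. Schweizer [Sch] treats unital $A$. Mukohara and Suzuki [MS] treat $\sigma$-unital $A$, using Kasparov stabilization, a crossed product decomposition and proper outerness. These works contain much besides the Theorem, and our comparison concerns only the route to it.

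**What is new here is the proof.** Given an ideal $I$ with $I\cap A=0$, we consider
$$I_\ell=\bigcap_{0\le t\le\ell}\alpha_t(I).$$
One norm estimate gives $I_{2\pi}=0$. The spectral hypothesis gives $I_{3\ell}=0\Rightarrow I_{2\ell}=0$. Each equality $I_\ell=0$ yields an exact formula for the norm, and letting $\ell\to0$ in that formula gives $I=0$.

None of the theorems above is used. In particular:

- There is no primeness step, classification of ideals, strict topology or induction over cores.
- Formula (1) and crossed product duality are unnecessary. Our arcs overlap, so a weak consequence of the spectral hypothesis suffices, and it can be read off from the definition.
- The same argument treats $C^*(X)$, $\mathcal O$ and all gauge-invariant algebras between them. It does not need the standing assumption of [DPZ] that $X$ is countably generated.

Some ingredients are familiar. Averaging over the gauge action goes back to Cuntz [Cu], and compression by vectors of $X$ appears in proofs of uniqueness theorems such as [Kak]. The link between the Connes spectrum and translates of ideals is the idea of Olesen and Pedersen. The observation that (i) and (ii) force saturation is in [DPZ]. We prove what we need of each.

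## 3. The proof

Throughout this section, $B$ is a gauge-invariant C\*-subalgebra of $\mathcal O$ containing $A$ and $X$.

### 3.1. The spectral hypothesis

We use the hypothesis $\Gamma(B)=\mathbb T$ only through the following property.

> **(C)** If $K$ is an ideal of $B$ and $K\cap\alpha_t(K)=0$ for all $t$ in some nonempty open interval, then $K=0$.

If one takes (1) as the definition of $\Gamma(B)$, then (C) is immediate and this subsection can be skipped. We derive it from the original definition, so that nothing rests on (1).

The crossed product $C=B\rtimes_\alpha\mathbb T$ is a completion of the space of continuous $2\pi$-periodic functions $f:\mathbb R\to B$, in a norm dominated by the supremum norm. Elements $b,b'\in B$ act as multipliers, and the dual action is generated by an automorphism $\beta$, according to
$$(bfb')(t)=b\,f(t)\,\alpha_t(b'),\qquad(\beta f)(t)=e^{it}f(t).$$
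(The opposite sign convention does not affect fullness of the spectrum.)

The Connes spectrum is the intersection of the Arveson spectra of $\beta|_D$, taken over all nonzero $\beta$-invariant hereditary C\*-subalgebras $D\subset C$. Explicitly, $\lambda\in\Gamma(B)$ means that for every such $D$ and every $c\in\ell^1(\mathbb Z)$,
$$\sum_n c_n\beta^n|_D=0\quad\Longrightarrow\quad\sum_n c_n\lambda^n=0.$$

**Lemma.** *If $\Gamma(B)=\mathbb T$, then (C) holds.*

*Proof.* Suppose that $K\neq0$ and that $K\cap\alpha_t(K)=0$ for all $t$ in a nonempty open arc $U$. Choose a nonzero positive $b\in K$. The hereditary subalgebra $D=\overline{bCb}$ is $\beta$-invariant. It is nonzero, since the constant function $f=b$ gives $(bfb)(0)=b^3$.

Every function $bfb$ vanishes on $U$, because $(bfb)(t)\in K\cap\alpha_t(K)$. Choose a nonzero smooth function $g(t)=\sum c_ne^{int}$ on the circle, supported in $U$. Then $c\in\ell^1(\mathbb Z)$, and the bounded operator $\sum c_n\beta^n$ multiplies functions by $g$. It therefore vanishes on $D$. Hence $e^{it}\notin\Gamma(B)$ whenever $g(t)\ne0$. ∎

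### 3.2. Shrinking the arc

**Proposition.** *Suppose that $B$ satisfies (C). If $I$ is an ideal of $B$ with $I\cap A=0$, then $I=0$.*

*Proof.* For $\ell>0$ put $I_\ell=\bigcap_{0\le t\le\ell}\alpha_t(I)$.

**Step 1: $I_{2\pi}=0$.** The map $A\to B/I$ is injective, hence isometric. Let $T\in\mathcal L(X^r)$, and let $x,y$ range over the unit ball of $X^r\subset B$. Since $x^*Ty\in A$ and $x^*Iy\subset I$,
$$\|T\|=\sup_{x,y}\|x^*Ty\|=\sup_{x,y}\operatorname{dist}(x^*Ty,I)\le\operatorname{dist}(T,I).$$

By (P1) and (P3), the contraction $E(b)=\frac1{2\pi}\int_0^{2\pi}\alpha_t(b)\,dt$ maps a dense subspace of $\mathcal O$ into $\bigcup_r\mathcal L(X^r)$. By continuity,
$$\|E(b)\|\le\operatorname{dist}(E(b),I)\qquad(b\in\mathcal O).$$

Now let $b\in I_{2\pi}$ be positive. Every $\alpha_t(b)$ lies in $I$, so $E(b)\in I$, and therefore $E(b)=0$. The integrand is positive and continuous, so $b=0$.

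**Step 2: if $I_{3\ell}=0$, then $I_{2\ell}=0$.** For $\ell<t<2\ell$, the intervals $[0,2\ell]$ and $[t,t+2\ell]$ cover $[0,3\ell]$. Hence
$$I_{2\ell}\cap\alpha_t(I_{2\ell})\subset I_{3\ell}=0,$$
and (C) gives $I_{2\ell}=0$.

**Step 3: $I=0$.** By Steps 1 and 2, $I_\ell=0$ for $\ell=2\pi(2/3)^n$, $n\ge0$. But $I_\ell$ is the kernel of the \*-homomorphism
$$B\to C([0,\ell],B/I),\qquad b\mapsto\big(t\mapsto\alpha_{-t}(b)+I\big).$$
For these values of $\ell$ the map is injective, hence isometric. So for $b\in I$,
$$\|b\|=\max_{0\le t\le\ell}\operatorname{dist}(\alpha_{-t}(b),I)\le\max_{0\le t\le\ell}\|\alpha_{-t}(b)-b\|.$$
The right side tends to $0$ as $n\to\infty$. Thus $b=0$. ∎

### 3.3. Proof of the Theorem

Take $B=C^*(X)$ in (a) and $B=\mathcal O$ in (b). Let $I$ be a nonzero ideal of $B$. By the Lemma and the Proposition, $J=I\cap A$ is nonzero.

We claim that $J=J_X$. Clearly $X^*JX\subset I\cap A$, so $J\subset J_X$. Conversely, let $a\in J_X$, so that $X^*aX\subset I$.

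- Under (i), $a^*aa^*\in XX^*aXX^*\subset I$. Hence $(a^*a)^2\in I$, and so $a\in I$.
- Under (ii), $a=S^*aS\in(X^s)^*aX^s\subset I$.

This proves the claim, and $X$-simplicity gives $A\subset I$. In (a), it follows that $X=XA\subset I$, so $I=C^*(X)$. In (b), we have $1=S^*S\in A\subset I$, so $I=\mathcal O$. ∎

## 4. Remarks

**1. The Proposition is sharp.** Suppose that every nonzero ideal $K$ of $B$ meets $A$. Then $K\cap\alpha_t(K)\supset K\cap A\ne0$ for all $t$. So (C) is equivalent to the statement that every nonzero ideal of $B$ meets $A$, with no further assumption on $X$.

**2. Primeness is a by-product.** Keep the hypotheses of (a) or (b), but drop $X$-simplicity. By §3.3, two nonzero orthogonal ideals of $B$ meet $A$ in two nonzero orthogonal $X$-invariant saturated ideals. If $A$ has no such pair, then $B$ is prime. This is [DPZ, Proposition 4.6].

**3. In the full unital case, (i) and (ii) can be dropped.** Suppose that $1\in A$, that $X$ is full and that $A$ is $X$-simple. Then every gauge-invariant C\*-algebra $B$ with $C^*(X)\subset B\subset\mathcal O$ and $\Gamma(B)=\mathbb T$ is simple.

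To see this, let $I\ne B$ be an ideal. By Zorn's lemma, $I\cap A$ lies in an ideal $J$ that is maximal among the $X$-invariant ideals not containing $1$. The ideal $J_X\supset J$ is $X$-invariant, and it does not contain $1$ because $X^*X=A$. So $J_X=J$, which forces $J=0$. The Proposition now gives $I=0$.

Since (ii) implies that $1\in A$ and that $X$ is full, this strengthens (b).

**4. Pimsner's Fock space definition.** Pimsner [Pi] defines $C^*(X)$ inside a quotient $M(\mathcal J)/\mathcal J$. Here $\mathcal J$ is the closure of $\bigcup_n\mathcal L(A\oplus X\oplus\dots\oplus X^n)$, acting on the Fock module $\bigoplus_{n\ge0}X^n$. Our proof applies directly to this model, so it does not depend on the identification in [DPZ, Proposition 3.2].

Indeed, send $T\in\mathcal L(X^r,X^s)$ to the class of $\widehat T=\bigoplus_{n\ge0}T\otimes1^{\otimes n}$, extended by zero on the summands of degree less than $r$. The projections $P_n$ onto the summands of degree at most $n$ form an approximate unit for $\mathcal J$. So this class has norm
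$$\lim_n\|\widehat T(1-P_n)\|=\|T\|.$$
The closed span of these classes satisfies (P1)–(P3), with $\alpha_t$ induced by the unitary $\bigoplus_ne^{int}$. In it, $X$ generates Pimsner's algebra by definition.

**5. The word "isometry" in (ii).** As in the proof in [DPZ], $S^*S$ is the unit of $\mathcal O$. For a nondegenerate left action this is the same as $\langle S,S\rangle=1_A$. Our proof of (a) needs only the latter condition.

Part (b) would be false for degenerate actions under the latter condition alone. Take $A=\mathbb C$ and $X=\ell^2$, and let $\phi(1)$ be a projection of rank two. Then $\mathcal O\cong B(\ell^2)\otimes\mathcal O_2$. This algebra is prime, so it has full spectrum by (1), but it is not simple.
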